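\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{Fact}{Fact}
\newtheorem{Observation}{Observation}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\upto}{\mathord{\upharpoonright}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\sA}{\sigma(\mathbf{\Sigma}^1_1)}
\newcommand{\cat}{{}^\frown}

\title{Wadge-like Degrees of Non-Borel Functions:\\ the Length of the Hierarchy of Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterated labeled forests describe the Wadge degrees of Borel functions into a better quasiorder, and Kihara and Selivanov asked what happens beyond the Borel functions. We treat two basic cases. Our main result states that in $L(\mathbb{R})$, under determinacy, the Wadge hierarchy of ordinal-valued functions (the hierarchy of norms) is isomorphic to the ultrapower of $\Theta$ by Martin's cone measure. The same holds for every composition-closed class of reductions containing the Lipschitz functions. The length of this hierarchy was previously known only to lie between $\Theta^{\Theta^\Theta}$ and $\Theta^+$. For $3$-partitions, we characterise the countable suborders of the Wadge degrees by colourings of shift graphs. We deduce that iterated forests, even with arbitrary ordinal indices and uncountable branching, cannot describe the $3$-partitions whose pieces lie in the $\sigma$-algebra generated by the analytic sets.
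\end{abstract}

\section{Introduction}\label{in}

W. Wadge \cite{wad} compared subsets of Baire space $\calN=\om^\om$ by asking whether one is a continuous preimage of the other. Under the axiom of determinacy (AD), the resulting order is understood for all sets, Borel or not. Up to complementation, the degrees form a well-order of length $\Theta$, the least non-zero ordinal onto which $\calN$ cannot be mapped.

The comparison extends to functions $A,B\colon\calN\to Q$ into any quasiorder $Q$: write $A\leq_WB$ if some continuous $F$ satisfies $A(x)\leq_QB(F(x))$ for all $x$. For Borel functions into a better quasiorder (bqo), the theory is complete. Van Engelen, Miller and Steel \cite{ems} proved that the degrees again form a bqo. Extending work of Selivanov \cite{sel}, Kihara and Montalb\'an \cite{km} identified them with iterated $Q$-labeled forests. Kihara and Selivanov \cite{ks} showed that the same forests appear when continuous reductions are replaced by the $\mathbf{\Delta}^0_\alpha$-reductions studied in \cite{mr}. Their paper ends by asking for non-Borel versions of these two theorems. We consider this question for the ordinals and for the three-element antichain.

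Ordinal-valued functions on $\calN$ are called {\em norms}. Their Wadge order comes from the proof of the first periodicity theorem, and Steel showed that it is a well-order under AD and dependent choice (DC), cf.~\cite{dup03}. To describe this {\em hierarchy of norms} is therefore to compute one ordinal, its length $\Sigma$. Duparc \cite{dup03} did the computation for Borel norms, using Veblen functions. For the full hierarchy, L\"owe \cite{low} proved $\Theta^2\leq\Sigma<\Theta^+$. Block and L\"owe \cite{blo,bl} raised the lower bound to $\Theta^{\Theta^\Theta}$ by constructing operations on norms that imitate ordinal arithmetic. The exact value was left open.

In this paper we compute $\Sigma$ in $L(\mathbb{R})$. Let $j(\Theta)$ be the ultrapower of $\Theta$ by Martin's cone measure on the Turing degrees. Our main result (Theorem \ref{mainth}) gives
\[
L(\mathbb{R})\models\ \mathrm{AD}\ \rightarrow\ \Sigma=j(\Theta).
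\]
It has the following variations.

\begin{enumerate}
\item The equality holds in every model of $\mathrm{ZF+DC+AD}$ of the form $L(A,\mathbb{R})$ with $A\subseteq\calN$, or $L(T,\mathbb{R})$ with $T$ a set of ordinals.
\item In these models the length is the same for Lipschitz, continuous, $\mathbf{\Delta}^0_\alpha$, Borel and projective reductions, and even when all functions are allowed as reductions. This is the analogue, for all norms, of the isomorphism theorem of \cite{ks}.
\item The inequality $\Sigma\geq j(\Theta)$ follows from $\mathrm{ZF+DC+AD}$ alone. In particular $\Sigma>(\Theta^+)^L$, so ordinal arithmetic applied to $\Theta$ cannot reach $\Sigma$.
\end{enumerate}

For the lower bound, we regard a function on the Turing degrees as a norm. A different connection between degree-invariant functions and Wadge degrees appears in \cite{bec,km18}. The difficulty in the upper bound is that even a constant norm can have predecessors of arbitrary complexity. Relative to a real $x$, we replace each norm by a certain rank function. The replacement preserves strict reducibility, and we show that there are fewer than $\Theta$ such rank functions. Ultrapowers of structures that are ordinal definable from a real are a standard tool of Woodin (see \cite{chan}), but we need only two classical facts about AD.

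For the antichain $\bar3$, the natural form of the question has a negative answer. We show that a countable quasiorder embeds into the Wadge degrees of $3$-partitions exactly when its shift graph has a finite colouring (Theorem \ref{shift}). Combined with a complexity argument of the kind introduced by Pequignot \cite{peq}, the construction shows that no $\mathbf{\Sigma}^1_2$ family of bqo's contains copies of all these suborders (Theorem \ref{nocalc}). Hence the forest description cannot be continued by allowing larger ordinals and wider trees.

Section \ref{prel} collects the preliminaries. The main result is proved in Section \ref{main}, and $3$-partitions are treated in Section \ref{three}.

\section{Preliminaries}\label{prel}

We work in $\mathrm{ZF+DC}$, and we assume AD in Sections \ref{norms}, \ref{ultra} and \ref{main}. Recall that AD implies DC in $L(\mathbb{R})$ \cite{kec84}. For descriptive set theory we refer to \cite{kec,mos}.

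\subsection{Reals, ordinals, quasiorders}

Elements of $\calN$ are called {\em reals}. We write $x\oplus y$ for the join of two reals and $\leq_T$ for Turing reducibility. A {\em cone} is a set of the form $\{x\mid z\leq_Tx\}$.

Call a set {\em small} if it is empty or a surjective image of $\calN$. Subsets, images and finite products of small sets are small, and an ordinal is small iff it is below $\Theta$. In particular, a well-founded relation on a small set has height less than $\Theta$.

\begin{Fact}[AD]\label{ad}
\begin{enumerate}
\item (Martin \cite{mar}) Every Turing invariant set of reals contains a cone or is disjoint from a cone.
\item (Moschovakis, cf.~\cite[Section 7D]{mos}) If $X$ is small and well-orderable, then $\mathcal{P}(X)$ is small.
\end{enumerate}
\end{Fact}

Let $[\om]^\om$ be the space of strictly increasing sequences, and let $X^-$ be $X$ with its first entry removed. A quasiorder (qo) $Q$ is a {\em bqo} if for every locally constant $h\colon[\om]^\om\to Q$ there is $X$ with $h(X)\leq_Qh(X^-)$. An {\em embedding} of qo's is a map that preserves and reflects the order.

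A function $F\colon\calN\to\calN$ is {\em Lipschitz} if $F(x)\upto n$ depends only on $x\upto n$, for all $n$. It is a {\em contraction} if even $F(x)\upto(n+1)$ depends only on $x\upto n$.

\begin{Observation}\label{contr}
For any contractions $\tau_0,\tau_1,\ldots$ there is a unique sequence of reals $y_0,y_1,\ldots$ with $y_n=\tau_n(y_{n+1})$ for all $n$. In particular, every contraction has a fixed point.
\end{Observation}

Indeed, $y_n\upto k$ must be the common value of $(\tau_n\circ\cdots\circ\tau_{n+k-1})(y)\upto k$ for $y\in\calN$, and this prescription works.

\subsection{Norms and Wadge-like reducibilities}\label{norms}

By a {\em reducibility} we mean a set $\F$ of functions on $\calN$ that contains the Lipschitz functions and is closed under composition. A {\em norm} is a function $A\colon\calN\to\lambda$ with $\lambda<\Theta$. We write $A\leq_\F B$ if some $F\in\F$ satisfies $A(x)\leq B(F(x))$ for all $x$. The subscripts $L$ and $W$ refer to the Lipschitz and the continuous functions.

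Norms are often required to be onto an ordinal, but this does not change the set of degrees. To see this, let $\lambda=\sup_x(A(x)+1)$, let $\pi\colon\calN\to\lambda$ be onto, and put $A'(x\oplus y)=\min\{A(x),\pi(y)\}$. The disjoint sum of $A$ and $A'$ is onto $\lambda$ and is Wadge equivalent to $A$.

We say that a contraction $\tau$ {\em witnesses} $A\prec B$ if
\[
A(y)<B(\tau(y))\quad\text{for all }y\in\calN,
\]
and we write $A\prec B$ if there is such a $\tau$. We include the proof of the following known fact.

\begin{Fact}[Steel, cf.~\cite{dup03,low}]\label{steel}
For any norms $A,B$, exactly one of $B\leq_LA$ and $A\prec B$ holds. The relation $\prec$ is well-founded.
\end{Fact}

\begin{proof}
Let Players I and II alternately play the digits of $x$ and $y$, and let II win iff $B(x)\leq A(y)$. A winning strategy for II gives a Lipschitz reduction $F$ of $B$ to $A$, and one for I gives a witness $\tau$ of $A\prec B$. If both existed, a fixed point $x$ of $\tau\circ F$ would satisfy $B(x)\leq A(F(x))<B(x)$.

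If $\tau_n$ witnesses $A_{n+1}\prec A_n$ for each $n$, then the reals of Observation \ref{contr} give a descending sequence of ordinals $A_0(y_0)>A_1(y_1)>\cdots$.
\end{proof}

Since $A\prec B$ implies $A\leq_LB$, each $\leq_\F$ is total and its strict part is contained in $\prec$. So the $\F$-degrees of norms are well-ordered. Let $\Sigma_\F$ be their order type, and let $\Sigma_\F(\lambda)$ be the order type of the initial segment formed by the $\lambda$-valued norms. Thus $\Sigma=\Sigma_W$, and
\begin{equation}\label{coarse}
\Sigma_\F=\sup_{\lambda<\Theta}\Sigma_\F(\lambda),\qquad\Sigma_\F(\lambda)\leq\Sigma_L(\lambda).
\end{equation}
Note that $\Sigma_L(\lambda)$ is the height of $\prec$ on the $\lambda$-valued norms.

\subsection{Ordinal definability and the Martin ultrapower}\label{ultra}

For Turing invariant $f,g\colon\calN\to\lambda$, write $f\leq^*g$ if $f(x)\leq g(x)$ on a cone, and define $f<^*g$ similarly. By Fact \ref{ad} (1) and DC, this well-orders the functions modulo agreement on a cone. Let $j(\lambda)$ be the order type, and put
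\[
j(\Theta)=\sup_{\lambda<\Theta}j(\lambda).
\]

Our upper bound uses the following hypothesis.
\begin{itemize}
\item[(H)] There is a set $S$ such that every set of reals is ordinal definable from $S$ and a real.
\end{itemize}
It holds in $L(\mathbb{R})$, $L(A,\mathbb{R})$ and $L(T,\mathbb{R})$, with $S=\emptyset$, $A$ and $T$ respectively. Under (H) we fix $S$ and write $\OD_x$ for the class of sets that are ordinal definable from $S$ and $x$. This class has a canonical well-order, uniformly in $x$. If $y\in\OD_x$, for instance if $y\leq_Tx$, then $\OD_y\subseteq\OD_x$.

Call $f$ {\em $S$-invariant} if $\OD_x=\OD_y$ implies $f(x)=f(y)$. Such functions are Turing invariant. Let $j_S(\lambda)$ be the order type of the $S$-invariant functions into $\lambda$ under $\leq^*$, so that $j_S(\lambda)\leq j(\lambda)$.

The next lemma is standard. Its second part shows that, under (H), $j(\Theta)$ is the full ultrapower of $\Theta$.

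\begin{Lemma}\label{reg}
Assume {\rm(H)}.
\begin{enumerate}
\item Each norm, and each function $F\colon\calN\to\calN$, belongs to $\OD_x$ for a cone of $x$.
\item Every function from a small set into $\Theta$ is bounded.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The graph of $F$ is coded by a set of reals. For a norm $A\colon\calN\to\lambda$, take a surjection $\pi\colon\calN\to\lambda$. Then $A$ is definable from the two sets $\{x\oplus y\mid\pi(x)\leq\pi(y)\}$ and $\{x\oplus y\mid A(x)=\pi(y)\}$.

(2) For $0<\alpha<\Theta$, put $\pi_\alpha(z\oplus y)=\pi(y)$, where $\pi$ is the least surjection $\calN\to\alpha$ in the canonical well-order of $\OD_z$. Use the value $0$ if there is no such $\pi$. By (1), $\pi_\alpha$ is onto $\alpha$. If $g\colon\calN\to\Theta$ were unbounded, then $x\oplus y\mapsto\pi_{g(x)+1}(y)$ would map $\calN$ onto $\Theta$.
\end{proof}

\subsection{Tree calculus}\label{trees}

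Let $Q$ be a finite qo. The terms of \cite{km}, in the notation of \cite{ks}, are generated as follows. A {\em singleton} is an element of $Q$ or a term $s_\alpha(T)$, where $T$ is a tree and $\alpha$ is an ordinal. A {\em tree} is a term $A\cdot B$, where $A$ is a singleton and $B$ is a forest. We identify $A$ with the tree in which $B$ is empty. A {\em forest} is a formal union $\bigsqcup_{i<\delta}T_i$ of trees.

The qo $\leq_h$ extends $\leq_Q$, treats $q\in Q$ as $s_\alpha(q)$, and is otherwise given by the following recursion.
\begin{itemize}
\item $s_\alpha(U)\leq_hs_\beta(V)$ means $U\leq_hs_\beta(V)$, $U\leq_hV$ or $s_\alpha(U)\leq_hV$, according as $\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$.
\item $A\cdot B\leq_hC\cdot D$ means $B\leq_hC\cdot D$ when $A\leq_hC$, and means $A\cdot B\leq_hD$ otherwise.
\item A forest is below a term iff each of its trees is. A tree is below a forest iff it is below one of its trees.
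\end{itemize}
Let $\T^\sqcup_{\om_1}(Q)$ be the set of terms in which all $\alpha$ and $\delta$ are countable, and let $\T^\sqcup_\infty(Q)$ be the class of all terms.

\begin{Fact}[\cite{km,ems}]\label{kmfact}
The quotient poset of $(\T^\sqcup_{\om_1}(Q);\leq_h)$ is isomorphic to the Wadge degrees of Borel functions $\calN\to Q$, and it is a bqo.
\end{Fact}

\section{Main result}\label{main}

We now state and prove the theorem on norms.

\begin{Theorem}\label{mainth}
Assume $\mathrm{ZF+DC+AD}$.
\begin{enumerate}
\item For all $\lambda<\Theta$ we have $j(\lambda)\leq\Sigma_W(\lambda)$. Hence $j(\Theta)\leq\Sigma$.
\item If {\rm(H)} holds, then $\Sigma_\F=j(\Theta)$ for every reducibility $\F$. Moreover, there is a closed unbounded set of $\kappa<\Theta$ such that, for every $\F$,
\[
\sup_{\lambda<\kappa}\Sigma_\F(\lambda)=\sup_{\lambda<\kappa}j(\lambda).
\]
\end{enumerate}
\end{Theorem}

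\begin{Corollary}\label{iso}
If $V=L(\mathbb{R})$ and AD holds, then for every reducibility $\F$ the $\F$-degrees of norms are isomorphic to the Martin ultrapower of $\Theta$. In particular, all these degree structures are isomorphic to each other.
\end{Corollary}

We begin with the lower bound. Say that $f$ is {\em increasing above} $z$ if $z\leq_Tx\leq_Ty$ implies $f(x)\leq f(y)$. The following observation is folklore.

\begin{Observation}\label{incr}
Every Turing invariant $f\colon\calN\to\lambda$ is increasing above some $z$.
\end{Observation}

\begin{proof}
The set $\{x\mid\forall y\geq_Tx\ (f(x)\leq f(y))\}$ is Turing invariant. It meets every cone, namely at a point where $f$ takes its least value on that cone. So it contains a cone.
\end{proof}

\begin{Lemma}\label{lower}
Let $0<\lambda<\Theta$. Then $j(\lambda)\leq\Sigma_W(\lambda)$. If {\rm(H)} holds, then also $j_S(\lambda)\leq\Sigma_\F(\lambda)$ for every reducibility $\F$.
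\end{Lemma}

\begin{proof}
We prove both assertions at once. For the first, let $\F$ be the continuous functions and let ``invariant'' mean Turing invariant. For the second, let it mean $S$-invariant. In both cases:
\begin{itemize}
\item[$(*)$] For each $F\in\F$ there is a cone of $x$ on which $f(F(x)\oplus x)=f(x)$ for all invariant $f$.
\end{itemize}
Indeed, a continuous $F$ satisfies $F(x)\leq_Tx$ on a cone. Under (H), every $F$ satisfies $F(x)\in\OD_x$ on a cone, by Lemma \ref{reg}.

If $f\colon\calN\to\lambda$ is invariant and increasing above $z$, define a norm by
\[
G_{f,z}(x)=f(x\oplus z).
\]
Let $g$ be invariant and increasing above $z'$.

Suppose that $f\leq^*g$. Choose $v\geq_Tz\oplus z'$ such that $f\leq g$ on the cone above $v$. Then for all $x$,
\[
G_{f,z}(x)=f(x\oplus z)\leq f(v\oplus x)\leq g(v\oplus x)=G_{g,z'}(v\oplus x).
\]
As $x\mapsto v\oplus x$ is Lipschitz, $G_{f,z}\leq_\F G_{g,z'}$.

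Suppose that $f<^*g$, and let $F\in\F$. Choose $x\geq_Tz\oplus z'$ in the cone of $(*)$ with $f(x)<g(x)$. Then
\[
G_{f,z}(F(x))=f(F(x)\oplus z)\leq f(F(x)\oplus x)=f(x)<g(x)=G_{g,z'}(x).
\]
So no $F\in\F$ reduces $G_{g,z'}$ to $G_{f,z}$.

Thus the $\F$-degree of $G_{f,z}$ depends only on the class of $f$ in the ultrapower, and it is a strictly increasing function of that class.
\end{proof}

We turn to the upper bound. Assume (H) and fix $0<\lambda<\Theta$. For a real $x$, let $\mathcal{B}_x$ be the set of $\lambda$-valued norms in $\OD_x$, and let $\mathcal{C}_x$ be the set of contractions in $\OD_x$. Define a relation on $\mathcal{B}_x\times\calN$ by
\[
(C,u)\lhd_x(B,y)\iff\text{some $\tau\in\mathcal{C}_x$ witnesses $C\prec B$ and satisfies $\tau(u)=y$}.
\]
If $(C,u)\lhd_x(B,y)$ then $C(u)<B(y)$. Hence $\lhd_x$ is well-founded, and the rank of $(B,y)$ is at most $B(y)$. We denote this rank by $B^x(y)$ and call the norm $B^x\colon\calN\to\lambda$ the {\em trace} of $B$ at $x$. The trace belongs to $\OD_x$, and it depends on $x$ only through the class $\OD_x$.

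\begin{Observation}\label{trace}
If $B,C\in\mathcal{B}_x$ and $\tau\in\mathcal{C}_x$ witnesses $C\prec B$, then $\tau$ also witnesses $C^x\prec B^x$.
\end{Observation}

This holds because $(C,u)\lhd_x(B,\tau(u))$ for every $u$. The key point is that traces are few, however complicated the norms in $\mathcal{B}_x$ may be.

\begin{Lemma}\label{few}
For each real $x$, the set $\mathcal{L}_x=\{B^x\mid B\in\mathcal{B}_x\}$ is small.
\end{Lemma}

\begin{proof}
For $\xi\leq\lambda$ and $B\in\mathcal{B}_x$, put
\[
U_\xi(B)=\{y\mid B^x(y)\geq\xi\},\qquad
\U_\xi=\{U_\xi(B)\mid B\in\mathcal{B}_x\},\qquad
\U_{<\xi}=\bigcup_{\eta<\xi}\U_\eta.
\]
These families are contained in $\OD_x$, as is $\mathcal{C}_x$, so they are all well-ordered by the canonical well-order. The set $\mathcal{C}_x$ is small, since contractions are coded by reals. We show by induction on $\xi\leq\lambda$ that $\U_{<\xi}$ and $\U_\xi$ are small.

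Consider $\U_{<\xi}$ first. By induction, each $\U_\eta$ with $\eta<\xi$ has order type less than $\Theta$. By Lemma \ref{reg} (2), these order types are bounded by some $\kappa<\Theta$. So $\U_{<\xi}$ is an image of a subset of $\xi\times\kappa$, and is small. For $\U_\xi$ there are three cases.

\medskip
CASE 1. $\xi=0$. Then $\U_\xi=\{\calN\}$.

\medskip
CASE 2. $\xi=\eta+1$. A pair has rank at least $\eta+1$ iff it has a $\lhd_x$-predecessor of rank at least $\eta$. Therefore
\[
U_{\eta+1}(B)=\bigcup\{\tau[U_\eta(C)]\mid C\in\mathcal{B}_x,\ \tau\in\mathcal{C}_x,\ \tau\text{ witnesses }C\prec B\}.
\]
So every member of $\U_\xi$ has the form $\bigcup_{(\tau,U)\in Z}\tau[U]$ for some $Z\subseteq\mathcal{C}_x\times\U_\eta$. The set $\mathcal{C}_x\times\U_\eta$ is small and well-orderable. By Fact \ref{ad} (2) its power set is small, and hence so is $\U_\xi$.

\medskip
CASE 3. $\xi$ is a limit ordinal. Then $U_\xi(B)=\bigcap_{\eta<\xi}U_\eta(B)$, so every member of $\U_\xi$ is the intersection of a non-empty subset of $\U_{<\xi}$. Fact \ref{ad} (2) applies again.

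\medskip
This completes the induction. The trace $B^x$ is determined by the subset $\{(\xi,U_\xi(B))\mid\xi<\lambda\}$ of the small well-orderable set $\lambda\times\U_{<\lambda}$. One more application of Fact \ref{ad} (2) shows that $\mathcal{L}_x$ is small.
\end{proof}

\begin{Lemma}\label{upper}
Assume {\rm(H)}. For each $0<\lambda<\Theta$ there is $\lambda^*<\Theta$ with $\Sigma_L(\lambda)\leq j_S(\lambda^*)$.
\end{Lemma}

\begin{proof}
Let $\rho_x$ be the rank function of the restriction of $\prec$ to $\mathcal{L}_x$. By Lemma \ref{few}, its range is a non-zero ordinal $\lambda_x<\Theta$. By Lemma \ref{reg} (2), the ordinal $\lambda^*=\sup_x\lambda_x$ is less than $\Theta$. For an arbitrary norm $B\colon\calN\to\lambda$, define $f_B\colon\calN\to\lambda^*$ by
\[
f_B(x)=
\begin{cases}
\rho_x(B^x)&\text{if }B\in\OD_x,\\
0&\text{otherwise.}
\end{cases}
\]
This value depends only on $B$ and the class $\OD_x$, so $f_B$ is $S$-invariant.

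Let $\tau$ witness $C\prec B$. By Lemma \ref{reg} (1), there is a cone of $x$ on which $B,C,\tau\in\OD_x$. For such $x$, Observation \ref{trace} gives $C^x\prec B^x$, so $f_C(x)<f_B(x)$. Thus $C\prec B$ implies $f_C<^*f_B$. It follows that the height of $\prec$ on the $\lambda$-valued norms is at most $j_S(\lambda^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}.]
The first assertion is contained in Lemma \ref{lower}. For the second, let $\F$ be any reducibility. By (\ref{coarse}) and Lemmas \ref{lower} and \ref{upper}, for all $0<\lambda<\Theta$ we have
\begin{align*}
\Sigma_\F(\lambda)&\leq\Sigma_L(\lambda)\leq j_S(\lambda^*)\leq j(\lambda^*),\\
j(\lambda)\leq\Sigma_W(\lambda)&\leq\Sigma_L(\lambda)\leq j_S(\lambda^*)\leq\Sigma_\F(\lambda^*).
\end{align*}
Hence $\sup_{\lambda<\kappa}\Sigma_\F(\lambda)=\sup_{\lambda<\kappa}j(\lambda)$ whenever $\kappa\leq\Theta$ is a limit ordinal closed under $\lambda\mapsto\lambda^*$. This applies to $\kappa=\Theta$ and, by Lemma \ref{reg} (2), to a closed unbounded set of $\kappa<\Theta$.
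\end{proof}

Finally, we compare the new lower bound with the earlier ones.

\begin{Corollary}\label{big}
$\mathrm{ZF+DC+AD}$ implies $\Sigma>(\Theta^+)^L>\Theta^{\Theta^\Theta}$.
\end{Corollary}

\begin{proof}
We recall why $j(\om_1)\geq\Theta$. Given a surjection $\pi\colon\calN\to\alpha$ and $\beta<\alpha$, let $f_\beta(x)$ be the order type of the countable set $\beta\cap\{\pi(y)\mid y\leq_Tx\}$. Then $\beta<\gamma<\alpha$ implies $f_\beta<^*f_\gamma$, so $\alpha\leq j(\om_1)$.

Since $L$ has a definable well-order, \L o\'s's theorem holds for its Martin ultrapower. This ultrapower is well-founded, so it yields an elementary embedding $L\to L$ that agrees with $j$ on ordinals below $\Theta$. Hence $j(\om_2)$ is a cardinal of $L$ above $j(\om_1)$. As $\om_2<\Theta$, we get $\Sigma\geq j(\Theta)>j(\om_2)\geq(\Theta^+)^L$. The second inequality holds because ordinal arithmetic is absolute to $L$.
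\end{proof}

\section{Three-partitions and forests}\label{three}

Let $\W_k$ be the set of all {\em $k$-partitions}, i.e.\ functions from $\calN$ to the antichain $\bar k$, ordered by $\leq_W$. In this section we determine the countable suborders of $\W_3$ and compare them with those of the iterated forests.

Let $R$ be a binary relation on a countable set $V$. Its {\em shift graph} is the space
\[
\vec R=\{p\in V^\om\mid\forall n\ (p(n)\mathrel Rp(n+1))\}
\]
together with the shift $\Sh(p)(n)=p(n+1)$. A {\em colouring} is a function $c$ on $\vec R$ with $c(p)\neq c(\Sh p)$ for all $p$, and it is {\em finite} if its range is finite. The shift graph of a countable qo $P$ is that of the relation $\not\leq_P$. These graphs were studied in \cite{peq,bar}. We write $\sA$ for the $\sigma$-algebra generated by the analytic sets.

\begin{Theorem}\label{shift}
Assume AD. For a countable qo $P$, the following are equivalent.
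\begin{enumerate}
\item $P$ embeds into $\W_3$.
\item $P$ embeds into $\W_k$ for some finite $k$.
\item The shift graph of $P$ has a finite colouring.
\end{enumerate}
Without AD, the same holds for Borel partitions and Borel colourings.
\end{Theorem}

By Fact \ref{kmfact}, the Borel version says that the shift graph of $P$ has finite Borel chromatic number iff $P$ embeds into $\T^\sqcup_{\om_1}(\bar3)$. The next theorem needs no determinacy.

\begin{Theorem}\label{nocalc}
Let $\mathcal{K}$ be a $\mathbf{\Sigma}^1_2$ set of bqo's on $\om$. Then there is a countable set of $\sA$-measurable $3$-partitions whose Wadge order embeds into no member of $\mathcal{K}$.
\end{Theorem}

We first recall the reduction to three colours, cf.~\cite[Theorem 5.1]{kst}.

\begin{Lemma}\label{threecol}
Let $d$ be a function on $\vec R$ with finite range such that the sequence $(d(\Sh^np))_n$ is not eventually constant for any $p$. Then $\vec R$ has a colouring with three colours. It is Borel or $\sA$-measurable if $d$ is.
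\end{Lemma}

\begin{proof}
Order the range of $d$ linearly, and let $M=\{p\mid d(p)>d(\Sh p)\leq d(\Sh^2p)\}$. The points $p$ and $\Sh p$ are never both in $M$. Along each orbit, $d$ descends at some step and cannot descend forever, so there is a least $n(p)$ with $\Sh^{n(p)}p\in M$. Colour $p$ by $2$ if $n(p)=0$, and by $n(p)\bmod2$ otherwise.
\end{proof}

The next lemma turns a colouring into partitions. Assigning values to finite sequences as well as infinite ones is the device of conciliatory functions \cite{dup01,km}.

\begin{Lemma}\label{part}
Let $c\colon\vec R\to3$ be a colouring. There are $3$-partitions $A_I$, for $I\subseteq V$, with the following properties.
\begin{enumerate}
\item If $I\subseteq J$, then $A_I\leq_WA_J$.
\item If some $v\in I$ satisfies $v\mathrel Rv'$ for all $v'\in J$, then $A_I\not\leq_WA_J$.
\end{enumerate}
They are Borel or $\sA$-measurable if $c$ is.
\end{Lemma}

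\begin{proof}
We may assume that $V\subseteq\om\setminus\{0\}$. Extend $c$ to finite sequences by taking the length modulo $2$. Then $c(v\cat p)\neq c(p)$ whenever $v\cat p$ is a finite or infinite $R$-path.

Read the entries of $x\in\calN$ in order. Accept the first entry that lies in $I$. After that, accept an entry iff it is an $R$-successor of the last accepted one. Let $p_I(x)$ be the sequence of accepted entries, which may be empty, finite or infinite. Let $e_I(x)$ be the result of replacing all other entries of $x$ by $0$, and note that $e_I$ is Lipschitz. Define
\[
A_I(x)=c(p_I(x)).
\]
The set where $p_I(x)$ is infinite is $G_\delta$, and $p_I$ is continuous on it. This gives the assertion on measurability.

If $I\subseteq J$ then $p_J(e_I(x))=p_I(x)$, which proves (1).

In the situation of (2), we have $p_I(v\cat e_J(y))=v\cat p_J(y)$, and so
\[
A_I(v\cat e_J(y))\neq A_J(y)\quad\text{for all }y.
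\]
Suppose that $A_I=A_J\circ F$ with $F$ continuous. Inserting zeros into $y$ does not change $A_J(y)$. So we may assume that $F$ is Lipschitz, by writing $0$ whenever the next digit of the output is not yet determined. The contraction $x\mapsto v\cat e_J(F(x))$ has a fixed point $x$, and then $A_I(x)\neq A_J(F(x))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}.]
Clearly (1) implies (2). That (2) implies (3) is the argument of \cite{ems}, as follows. Let $a\mapsto B_a$ be an embedding of $P$ into $\W_k$. If $a\not\leq_Pb$, then Player I wins the Lipschitz game for $B_a$ and $B_b$. So there is a contraction $\tau_{a,b}$ with $B_a(\tau_{a,b}(y))\neq B_b(y)$ for all $y$. Given a point $p$ of the shift graph, let $y_n=\tau_{p(n),p(n+1)}(y_{n+1})$ as in Observation \ref{contr}, and put $c(p)=B_{p(0)}(y_0)$. This is a colouring. If the $B_a$ are Borel, then Borel determinacy suffices and $c$ is Borel.

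Now assume (3). By Lemma \ref{threecol}, there is a colouring with three colours. Apply Lemma \ref{part} to it, and send $a\in P$ to $A_{I(a)}$, where $I(a)=\{b\mid b\leq_Pa\}$. If $a\leq_Pa'$, then $I(a)\subseteq I(a')$. If $a\not\leq_Pa'$, then $a\not\leq_Pb$ for all $b\in I(a')$. So this map is an embedding.
\end{proof}

Call a map $h$ from $V$ to a qo {\em $R$-bad} if $v\mathrel Rv'$ implies $h(v)\not\leq h(v')$. Marcone \cite{marc} proved that being a bqo is $\mathbf{\Pi}^1_2$-complete, and Pequignot \cite{peq} deduced that some shift graphs of bqo's have no finite Borel colouring. We need a complete family whose positive instances do have finite colourings of low complexity. We obtain it from the colourings of non-dominating sets due to Di Prisco and Todor\v{c}evi\'c \cite{dpt}, which were also used in \cite{tv}.

\begin{Lemma}\label{complete}
Let $C\subseteq\calN$ be $\mathbf{\Pi}^1_2$. There is a continuous assignment $z\mapsto R_z$ of binary relations on a countable set $V$ with the following properties.
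\begin{enumerate}
\item If $z\notin C$, then there is no $R_z$-bad map into a bqo.
\item If $z\in C$, then $\vec R_z$ has a $\sA$-measurable colouring with three colours.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a tree $T$ on $\om\times2\times\om$ such that $z\in C$ iff for every $w\in2^\om$ the tree
\[
T_{z,w}=\{t\mid(z\upto|t|,\ w\upto|t|,\ t)\in T\}
\]
has an infinite branch. Let $V$ be the set of pairs $(s,u)$, where $s$ is a non-empty strictly increasing finite sequence and $u$ is a binary sequence of length $\max s+1$. Note that $|s|\leq|u|$. Call $(s,u)$ {\em $z$-terminal} if there is no $t$ of length $|s|$ such that $(z\upto|s|,u\upto|s|,t)\in T$ and $t(i)\leq s(i)$ for all $i<|s|$.

Let $(s,u)\mathrel{R_z}(s',u')$ mean that both pairs are $z$-terminal, $s(0)<s'(0)$, the sequence $s^-$ is a proper initial segment of $s'$, and $u$ is an initial segment of $u'$.

(1) Fix $w$ such that $T_{z,w}$ is well-founded, and let $X\in[\om]^\om$. By K\"onig's lemma, only finitely many nodes of $T_{z,w}$ are pointwise below $X$. So there is a least $k=k(X)\geq1$ such that the pair
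\[
v_X=(X\upto k,\ w\upto(X(k-1)+1))
\]
is $z$-terminal. The map $X\mapsto v_X$ is locally constant. Since $X^-$ is pointwise above $X$, we have $k(X^-)\geq k(X)$, and hence $v_X\mathrel{R_z}v_{X^-}$. If $h$ is $R_z$-bad, then $h(v_X)\not\leq h(v_{X^-})$ for all $X$, so the codomain of $h$ is not a bqo.

(2) Let $p=((s_n,u_n))_n\in\vec R_z$ and put $b_n=s_n(0)$. The sequence $(b_n)$ is strictly increasing, and $s_n(i)=b_{n+i}$ for $i<|s_n|$. The union $w=\bigcup_nu_n$ lies in $2^\om$, depends continuously on $p$, and is the same for $p$ and $\Sh p$. Let $r$ be the leftmost branch of $T_{z,w}$. It is a $\sA$-measurable function of $p$, because extendibility of a given node to a branch is an analytic condition on $w$. Define
\[
m_0=0,\qquad m_{k+1}=1+\max\bigl(\{m_k\}\cup\{r(i)\mid i\leq m_k\}\bigr),
\]
and let $\iota(b)$ be the $k$ with $m_k\leq b<m_{k+1}$.

We claim that $\iota(b_{n+1})\leq\iota(b_n)+1$ for infinitely many $n$. Suppose that this fails for all $n\geq N$. For such $n$ we have $b_{n+1}\geq m_{\iota(b_n)+2}$ and $b_n<m_{\iota(b_n)+1}$, so $b_{n+1}>r(i)$ for all $i\leq b_n$. Since $b_{N+i}\geq i$, it follows that $b_{N+1+i}>r(i)$ for all $i$. Then $r\upto|s_{N+1}|$ shows that $(s_{N+1},u_{N+1})$ is not $z$-terminal. This contradiction proves the claim.

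Now put
\[
d(p)=\bigl(\min\{\iota(b_1)-\iota(b_0),2\},\ \iota(b_0)\bmod2\bigr).
\]
The function $\iota$ is the same for all $\Sh^np$. Suppose that $d(\Sh^np)$ is eventually constant. By the claim, its first coordinate is not eventually $2$. It is not eventually $0$, since $\iota(b_n)\to\infty$. If it is eventually $1$, then the second coordinate alternates. So $d(\Sh^np)$ is not eventually constant, and Lemma \ref{threecol} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocalc}.]
Apply Lemma \ref{complete} to a set $C$ that is $\mathbf{\Pi}^1_2$ but not $\mathbf{\Sigma}^1_2$. The set
\[
C'=\{z\mid\text{there is an $R_z$-bad map into some member of }\mathcal{K}\}
\]
is $\mathbf{\Sigma}^1_2$ and is contained in $C$. So there is $z\in C\setminus C'$. By Lemmas \ref{complete} (2) and \ref{part}, the map $v\mapsto A_{\{v\}}$ is an $R_z$-bad map into the $\sA$-measurable $3$-partitions. An embedding of its range into a member of $\mathcal{K}$ would show that $z\in C'$.
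\end{proof}

\begin{Corollary}\label{noforest}
There is a countable set of $\sA$-measurable $3$-partitions whose Wadge order does not embed into $(\T^\sqcup_\infty(Q);\leq_h)$ for any finite qo $Q$.
\end{Corollary}

\begin{proof}
Let $\mathcal{K}$ be the set of qo's on $\om$ of the form $\{(m,n)\mid T_m\leq_hT_n\}$, where $Q$ is finite and all $T_n$ belong to $\T^\sqcup_{\om_1}(Q)$. The order $\leq_h$ is defined by an absolute recursion. Hence $\mathcal{K}$ is $\Sigma_1$-definable over the hereditarily countable sets, and so it is $\mathbf{\Sigma}^1_2$. Its members are bqo's by Fact \ref{kmfact}.

Now let $(T_n)_{n<\om}$ be any sequence in $\T^\sqcup_\infty(Q)$. It is coded by a set of ordinals $a$. Take a countable elementary submodel of a large $H_\gamma^{L[a]}$ that contains the sequence, and collapse it. This gives terms in $\T^\sqcup_{\om_1}(Q)$ with the same $\leq_h$-relations. Thus every countable suborder of $\T^\sqcup_\infty(Q)$ embeds into a member of $\mathcal{K}$, and Theorem \ref{nocalc} applies.
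\end{proof}

The same argument excludes any term calculus with ordinal parameters whose order is given by an absolute recursion and is a bqo on all countable terms.

\section{Open questions}

We do not know whether $\Sigma=j(\Theta)$ follows from $\mathrm{ZF+DC+AD}$ alone, or whether it holds under $\mathrm{AD}_\mathbb{R}$. Some hypothesis is needed for the part of Theorem \ref{mainth} on arbitrary reducibilities. If every relation on the reals can be uniformised, then the degree of a norm under reducibility by all functions depends only on the downward closure of its range, and the length is just $\Theta$. For an individual ordinal $\lambda$, our argument gives only $j(\lambda)\leq\Sigma_W(\lambda)\leq j(\lambda^*)$ under (H). It would be interesting to compute these values exactly.

Theorem \ref{nocalc} shows that the countable suborders of $\W_3$ cannot all be captured by a simply definable family of bqo's. Does every countable bqo embed into $\W_3$ under AD? By Theorem \ref{shift}, this asks whether the shift graph of every countable bqo has a finite colouring, a statement that fails for Borel colourings \cite{peq}. A positive answer would make the Wadge degrees of $3$-partitions universal for countable bqo's.

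\begin{thebibliography}{99}

\bibitem{bec} H. Becker, A characterization of jump operators, {\em J. Symbolic Logic} 53 (1988), 708--728.

\bibitem{blo} A. C. Block, {\em Operations on a Wadge-type hierarchy of ordinal-valued functions}, MSc thesis, Universiteit van Amsterdam, 2014.

\bibitem{bl} A. C. Block and B. L\"owe, A multiplication operation for the hierarchy of norms, {\em Ann. Pure Appl. Logic} 169 (2018).

\bibitem{chan} W. Chan, An introduction to combinatorics of determinacy, arXiv:1906.04344.

\bibitem{bar} K. Dasilva Barbosa, Borel colouring bad sequences, arXiv:2101.05732.

\bibitem{dpt} C. A. Di Prisco and S. Todor\v{c}evi\'c, Basis problems for Borel graphs, {\em Zbornik Radova} 17(25) (2015), 33--51.

\bibitem{dup01} J. Duparc, Wadge hierarchy and Veblen hierarchy, Part I: Borel sets of finite rank, {\em J. Symbolic Logic} 66 (2001), 56--86.

\bibitem{dup03} J. Duparc, The Steel hierarchy of ordinal valued Borel mappings, {\em J. Symbolic Logic} 68 (2003), 187--234.

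\bibitem{ems} F. van Engelen, A. W. Miller and J. Steel, Rigid Borel sets and better quasiorder theory, {\em Contemp. Math.} 65 (1987), 199--222.

\bibitem{kec84} A. S. Kechris, The axiom of determinacy implies dependent choices in $L(\mathbb{R})$, {\em J. Symbolic Logic} 49 (1984), 161--173.

\bibitem{kec} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{kst} A. S. Kechris, S. Solecki and S. Todor\v{c}evi\'c, Borel chromatic numbers, {\em Adv. Math.} 141 (1999), 1--44.

\bibitem{km18} T. Kihara and A. Montalb\'an, The uniform Martin's conjecture for many-one degrees, {\em Trans. Amer. Math. Soc.} 370 (2018); arXiv:1608.05065.

\bibitem{km} T. Kihara and A. Montalb\'an, On the structure of the Wadge degrees of bqo-valued Borel functions, {\em Trans. Amer. Math. Soc.} 371 (2019); arXiv:1705.07802.

\bibitem{ks} T. Kihara and V. Selivanov, Wadge-like degrees of Borel bqo-valued functions, arXiv:1909.10835.

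\bibitem{low} B. L\"owe, The length of the full hierarchy of norms, {\em Rend. Sem. Mat. Univ. Politec. Torino} 63 (2005), 161--168.

\bibitem{marc} A. Marcone, The set of better quasi orderings is $\mathbf{\Pi}^1_2$-complete, {\em Math. Logic Quart.} 41 (1995), 373--383.

\bibitem{mar} D. A. Martin, The axiom of determinateness and reduction principles in the analytical hierarchy, {\em Bull. Amer. Math. Soc.} 74 (1968), 687--689.

\bibitem{mos} Y. N. Moschovakis, {\em Descriptive Set Theory}, 2nd ed., Amer. Math. Soc., 2009.

\bibitem{mr} L. Motto Ros, Borel-amenable reducibilities for sets of reals, {\em J. Symbolic Logic} 74 (2009), 27--49.

\bibitem{peq} Y. Pequignot, Finite versus infinite: an insufficient shift, {\em Adv. Math.} 320 (2017); arXiv:1612.01435.

\bibitem{sel} V. L. Selivanov, Hierarchies of $\mathbf{\Delta}^0_2$-measurable $k$-partitions, {\em Math. Logic Quart.} 53 (2007), 446--461.

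\bibitem{tv} S. Todor\v{c}evi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, {\em Invent. Math.} 226 (2021); arXiv:1710.05079.

\bibitem{wad} W. W. Wadge, {\em Reducibility and Determinateness on the Baire Space}, PhD thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
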